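# Sharp inverse bounds and posterior rates for location mixtures with an unknown common scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bariletto, Le, Rinaldo and Ho (2026) bound the distance between the parameters of two homoscedastic location-scale mixtures by the $L^1$ distance $V$ between the densities. We improve their general super-smooth and ordinary-smooth theorems under the same hypotheses, and show that our ordinary-smooth exponent is optimal. We then find the true moduli for the standard kernels. For Gaussian kernels we obtain exact constants. For Cauchy kernels the scale modulus is $V\log\log(1/V)$, in place of $V^{1/2}$. Finally, the Dirichlet process mixture of Laplace kernels with unknown scale attains the minimax Wasserstein rate $n^{-1/(d+4)}$, up to a logarithm, for $d\le4$. For $d=1$ this replaces $n^{-1/8}$ by $n^{-1/5}$.

## 1. Setting and results

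Fix $d\ge1$, $R>0$ and $0<\lambda_-<\lambda_+$. Let $B\subset\mathbb R^d$ be the closed ball of radius $R$ about $0$. Let $\mathcal G$ be the set of pairs $(P,\Sigma)$ with $P$ a probability measure on $B$ and $\lambda_-I\preceq\Sigma\preceq\lambda_+I$. The kernel $f_\Sigma$ is a density with characteristic function $\Phi_\Sigma$. For two pairs in $\mathcal G$ write
$$p=P*f_\Sigma,\quad p'=P'*f_{\Sigma'},\quad V=\|p-p'\|_1,\quad D=\|\Sigma-\Sigma'\|_{\rm op},\quad W_r=W_r(P,P').$$
Let $\omega_D(\varepsilon)$ and $\omega_r(\varepsilon)$ be the suprema of $D$ and $W_r$ subject to $V\le\varepsilon$. Put
$$\ell(\varepsilon)=\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}.$$
The Hellinger distance $h=\|\sqrt p-\sqrt{p'}\|_2$ satisfies $h^2\le V\le2h$. Constants, including those in $\lesssim$ and $\asymp$, depend only on $d,R,\lambda_\pm$, the kernel family and the prior. The letter $Z$ denotes a standard Gaussian variable or vector.

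The Gaussian, Cauchy and generalized Laplace kernels have, respectively,
$$\Phi_\Sigma(\xi)=e^{-\xi^\top\Sigma\xi/2},\qquad e^{-(\xi^\top\Sigma\xi)^{1/2}},\qquad(1+\xi^\top\Sigma\xi/2)^{-\beta/2}\quad(\beta>1).$$
The Laplace kernel is the case $\beta=2$.

### 1.1 Previous results

**General kernels.** The paper [1] assumes that, for some $q\ge1$ and increasing $\Xi$,
$$|\Phi_\Sigma(\xi)-\Phi_{\Sigma'}(\xi)|\lesssim\Xi(D)\,|\xi|^q\max\{|\Phi_\Sigma(\xi)|,|\Phi_{\Sigma'}(\xi)|\}.\tag{A}$$
It also assumes $\Psi(D)\lesssim V$ for a strictly increasing $\Psi$. With $\bar\Xi=\Xi(\Psi^{-1}(CV))\ge\Xi(D)$, its Theorems 2 and 3 read
$$W_1\lesssim\Big(\log\frac1V\Big)^{-1/\alpha}+\Big(\log\frac1{\bar\Xi}\Big)^{-1/\alpha},\qquad W_1\lesssim V^{1/(\beta+d+1)}+\bar\Xi^{1/(q+d+1)},\tag{1}$$
for super-smooth kernels of order $\alpha$ and ordinary-smooth kernels of order $\beta$.

**Gaussian kernel.** The bounds in [1] are $D\lesssim\ell(V)$ and $W_1\lesssim(\log\log(1/V))^{-1/2}$. Nguyen, Le, Bariletto and Ho [2] prove a sharp Orlicz–Wasserstein inverse bound of order $\sqrt\ell$, extend their analysis to unknown covariance, and show that the order of the covariance bound cannot be improved. See also [9, 10] for $d=1$. For this kernel we claim as new the exact constants, not the orders of magnitude.

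**Cauchy kernel.** The bounds in [1] are $D\lesssim V^{1/2}$ and $W_1\lesssim1/\log(1/V)$. Posterior rates are left open there. Scricciolo [8] gives density rates for univariate super-smooth kernels.

**Laplace kernel.** The paper [1] proves $W_1^2+D\lesssim V$. Ignoring logarithms, it deduces Dirichlet process rates $n^{-1/8}$ for $P$ and $n^{-1/4}$ for $\Sigma$ when $d=1$, and gives no explicit rate for $d\ge2$. More is known when the scale is *known*:

- For $d=1$, Gao and van der Vaart [3] prove the Hellinger rate $n^{-3/8}$. With the inequality above this gives $n^{-3/16}$ in $W_1$.
- For $d=1$, Rousseau and Scricciolo [4] reach the minimax rate $n^{-1/5}$ of [5]. They use a different prior, under which $P$ is itself a mixture of normals, and assume that the true $P$ has a density. Their multivariate results concern noise with independent coordinates.
- For $d\ge2$, polynomial posterior rates without matching lower bounds appear in [6, 7].

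### 1.2 New results

**Theorem 1 (general kernels).** Assume (A).

(a) If $|\Phi_\Sigma(\xi)|\ge e^{-c_0|\xi|^\alpha}$, then
$$W_1\lesssim\big(\log(e+1/V)\big)^{-1/\alpha}+\Xi(D)^{1/(q+d/2)}.$$

(b) If $|\Phi_\Sigma(\xi)|\gtrsim(1+|\xi|)^{-\beta}$ and $\beta+d/2>1$, then
$$W_1\lesssim V^{1/(\beta+d/2)}+\Xi(D)^{1/(q+d/2)}.$$

(c) For every $d$ and $\beta>d$, there is an elliptical kernel satisfying all hypotheses of [1, Theorem 3] for which the exponent of $V$ in (b) cannot be increased, even when $\Sigma=\Sigma'$.

Compared with (1), the cost of an unknown scale in (a) is polynomial rather than logarithmic, and both exponents in (b) improve. If $\beta+d/2\le1$, one may apply (b) with any $\beta'>1/2$.

**Theorem 2 (Gaussian kernel).** As $\varepsilon\to0$,
$$\omega_D(\varepsilon)\sim\frac{R^2}4\,\ell(\varepsilon),\qquad\omega_2(\varepsilon)^2\sim\frac{dR^2}4\,\ell(\varepsilon),\qquad\omega_1(\varepsilon)\asymp\sqrt{\ell(\varepsilon)}.$$

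The lower bounds use isotropic covariances. Hence the isotropic inequality $V\gtrsim e^{-C/W_1^2}$ stated in [1, Theorem 6] is false. The proof given there ends with a weaker inequality, which is consistent with Theorem 2.

**Theorem 3 (Cauchy kernel).** As $\varepsilon\to0$,
$$\omega_D(\varepsilon)\asymp\varepsilon\log\log(1/\varepsilon),\qquad\omega_1(\varepsilon)\asymp1/\log(1/\varepsilon).$$

**Theorem 4 (generalized Laplace kernels).** For every real $\beta>1$ we have $W_1^\beta+D\lesssim V$. Moreover $\omega_1(\varepsilon)\asymp\varepsilon^{1/\beta}$ and $\omega_D(\varepsilon)\asymp\varepsilon$.

For the statistical results, let $X_1,\dots,X_n$ be i.i.d. from $p_0=P_0*f_{\Sigma_0}$. Under the prior $\Pi$, the measure $P$ is a Dirichlet process whose base measure is carried by $B$ and has a density bounded below there. The matrix $\Sigma$ is independent of $P$, with a density bounded below on its parameter set. Distances now refer to $(P',\Sigma')=(P_0,\Sigma_0)$. Define
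$$\varepsilon_n=\begin{cases}n^{-1/2}(\log n)^{(d+1)/2}&\text{Gaussian and Cauchy kernels},\\ n^{-\beta/(d+\max(d,2\beta))}\log n&\text{generalized Laplace kernels}.\end{cases}$$

**Theorem 5 (posterior rates).** Fix $\eta>0$. With expected posterior probability tending to one, uniformly over $(P_0,\Sigma_0)\in\mathcal G$, we have $h(p,p_0)\lesssim\varepsilon_n$ and the following bounds.

| Kernel | Mixing measure | Scale |
|---|---|---|
| Gaussian | $W_2^2\le(1+\eta)\dfrac{dR^2\log\log n}{2\log n}$ | $D\le(1+\eta)\dfrac{R^2\log\log n}{2\log n}$ |
| Cauchy | $W_1\lesssim1/\log n$ | $D\lesssim\varepsilon_n\log\log n$ |
| Generalized Laplace | $W_1\lesssim\varepsilon_n^{1/\beta}$ | $D\lesssim\varepsilon_n$ |

**Theorem 6 (minimax rates).** The minimax $W_1$ risk over $\mathcal G$ is at least a constant times
$$\sqrt{\log\log n/\log n},\qquad1/\log n,\qquad n^{-1/(2\beta+d)}$$
for the three families, respectively. For the third family it is $O\big((\log n/n)^{1/(2\beta+d)}\big)$ in every dimension.

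In particular, for the Laplace kernel and $d\le4$, the posterior $W_1$ rate is $n^{-1/(d+4)}\sqrt{\log n}$. This is minimax up to the logarithm and needs no regularity of $P_0$. The proof also applies when $\Sigma$ is known, so it improves the $n^{-3/8}$ of [3] to $n^{-2/5}$.

We do not settle whether the posterior is minimax when $d>2\beta$. We also make no optimality claim for the exponent of $\Xi$ in Theorem 1, or for the posterior rate of $\Sigma$ in the last row of Theorem 5.

### 1.3 Three elementary facts

Each of the three kernels is the law of $\sqrt T\,\Sigma^{1/2}Z$ with $T$ independent of $Z$. Respectively, $T=1$, $T=1/\chi_1^2$ and $T\sim\mathrm{Gamma}(\beta/2,1)$.

**(F1) Projection.** For these kernels, projection onto a unit vector $e$ gives univariate mixtures of the same family. Their mixing measures lie on $[-R,R]$, their scale parameters are $v=e^\top\Sigma e$ and $v'=e^\top\Sigma'e$, and their $L^1$ distance is at most $V$. To bound $D$ from above, we may therefore assume $d=1$ and $v-v'=D$.

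**(F2) Continuity.** For these kernels, $V\lesssim W_1+D$. Indeed $\|\nabla f_\Sigma\|_1\lesssim\mathbb ET^{-1/2}<\infty$. Also $\|N(0,t\Sigma)-N(0,t\Sigma')\|_1$ does not depend on $t$ and is $O(D)$.

**(F3) Unbiased moment matching.** Let $Q\ge0$ be a finitely supported measure and $m\ge1$. There is a random measure $\tilde Q\ge0$ on $\operatorname{supp}Q$, with at most $m^d$ atoms and the same moments of degree $<m$ as $Q$, such that $\mathbb E\tilde Q=Q$. Indeed, the nonnegative measures on $\operatorname{supp}Q$ with these moments form a polytope defined by at most $m^d$ equations. Its vertices have at most $m^d$ atoms, and $Q$ is an average of vertices.

Throughout, $K$ is a Schwartz probability density with $\hat K$ supported in the unit ball, and $K_\Lambda=\Lambda^dK(\Lambda\,\cdot)$.

## 2. Proof of Theorem 1(a) and (b)

At each frequency we divide by the *larger* of the two characteristic functions. If $|\Phi_\Sigma(\xi)|\ge|\Phi_{\Sigma'}(\xi)|$, use the identity
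$$(\hat P-\hat P')\Phi_\Sigma=\hat p-\hat p'+\hat P'(\Phi_{\Sigma'}-\Phi_\Sigma).$$
Otherwise exchange the two pairs. In both cases (A) gives
$$|\hat P-\hat P'|(\xi)\le\frac V{\max(|\Phi_\Sigma(\xi)|,|\Phi_{\Sigma'}(\xi)|)}+C\,\Xi(D)|\xi|^q.\tag{2}$$

Given a 1-Lipschitz function, subtract its value at $0$ and multiply by a fixed smooth cutoff equal to one on $B$. By Kantorovich duality, it thus suffices to bound $\int\zeta\,d(P-P')$ when
$$\operatorname{supp}\zeta\subset2B,\qquad\|\zeta\|_\infty+\|\nabla\zeta\|_\infty\le C.\tag{3}$$
Such a $\zeta$ satisfies $\|\zeta-\zeta*K_\Lambda\|_\infty\lesssim1/\Lambda$ and $\int(1+|\xi|^2)|\hat\zeta|^2\lesssim1$. Fourier inversion and Cauchy–Schwarz give
$$W_1\lesssim\frac1\Lambda+\Big(\int_{|\xi|\le\Lambda}\frac{|\hat P-\hat P'|^2}{1+|\xi|^2}\,d\xi\Big)^{1/2}.$$
For $\Lambda\ge1$, (2) therefore yields
$$W_1\lesssim\frac1\Lambda+\Xi(D)\Lambda^{q-1+d/2}+\begin{cases}V\Lambda^{d/2}e^{c_0\Lambda^\alpha}&\text{in (a)},\\V\Lambda^{\beta-1+d/2}&\text{in (b)}.\end{cases}$$
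Take $\Lambda=\min\{\Lambda_0,\Xi(D)^{-1/(q+d/2)}\}$. In (a), define $\Lambda_0$ by $2c_0\Lambda_0^\alpha=\log(e+1/V)$. In (b), take $\Lambda_0=V^{-1/(\beta+d/2)}$. Every term is then $O(1/\Lambda)$. If this $\Lambda$ is below one, use $W_1\le2R$ instead. ∎

## 3. Proof of Theorem 2

Fix $\eta\in(0,1)$ and put $L=\log(1/\varepsilon)$. For the upper bounds assume $V\le\varepsilon$, and let $k=\lfloor(1-\eta)L/\log L\rfloor$. Note that $C^k=\varepsilon^{-o(1)}$ for any constant $C\ge1$.

**Lemma 7.** Let $\mu,\mu'$ be probability measures on $\mathbb R$ and $0<s\le\lambda_+$. Suppose that $p=\mu*N(0,s)$ and $p'=\mu'*N(0,s)$ belong to the univariate Gaussian model and $\|p-p'\|_1\le\varepsilon$. For small $\varepsilon$,
$$\Big|\int x^j\,d(\mu-\mu')\Big|\le\varepsilon^{\eta/2}\qquad(j\le2k).$$

*Proof.* The polynomial $g_j(x)=\mathbb E(x+i\sqrt sZ)^j$ has mean $\theta^j$ under $N(\theta,s)$. So the moment difference equals $\int g_j(p-p')$. By Hölder's inequality with exponent $r=2/\eta$ and Gaussian moment bounds, its modulus is at most
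$$\varepsilon^{1-\eta/2}\Big(\int|g_j|^r(p+p')\Big)^{1/r}\le\varepsilon^{1-\eta/2}(C_\eta k)^k\le\varepsilon^{1-\eta/2}L^k\le\varepsilon^{\eta/2}.\qquad∎$$

### 3.1 Upper bound for $D$

We adapt the positivity argument behind the linear programming bound for codes [11]. Let $H_j(x)=\mathbb E(x+iZ)^j/\sqrt{j!}$ be the orthonormal Hermite polynomials. They satisfy
$$xH_j=\sqrt{j+1}\,H_{j+1}+\sqrt j\,H_{j-1},\qquad\mathbb EH_j(y+Z)=y^j/\sqrt{j!}.$$
By the classical linearization formula, each product $H_iH_j$ has nonnegative Hermite coefficients.

Put $M=\lfloor\sqrt k\rfloor$ and
$$u=\sum_{i=1}^M\sin\Big(\frac{\pi i}{M+1}\Big)H_{k-i},\qquad b=2\sqrt{k-M}\,\cos\frac\pi{M+1},\qquad a=b-1.$$
Then $a^2\sim4k$. Write $u=\sum u_jH_j$. The coefficient of $H_j$ in $xu$ is $\sqrt j\,u_{j-1}+\sqrt{j+1}\,u_{j+1}\ge0$. When $u_j\ne0$, it is at least $\sqrt{k-M}\,(u_{j-1}+u_{j+1})=bu_j$. Hence $(x-b)u$ has nonnegative Hermite coefficients, and so does
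$$Q=(x-a)u^2=(x-b)u\cdot u+u^2.$$
The coefficient of $H_0$ in $Q$ is at least $\sum u_j^2=(M+1)/2\ge1$. The even part $Q_{\rm e}$ of $Q$ therefore satisfies
$$Q_{\rm e}\le0\ \text{ on }[-a,a],\qquad\mathbb EQ_{\rm e}(y+Z)\ge1\ \text{ for all }y\in\mathbb R.\tag{4}$$

Let $F(x)=Q_{\rm e}(ax/R)$, which has degree below $2k$. For $j\le k$, the absolute values of the monomial coefficients of $H_j(ax/R)$ sum to at most
$$\mathbb E(a/R+|Z|)^j/\sqrt{j!}\le\sqrt{(Ck)^j/j!}\le e^{Ck/2}.$$
This coefficient norm is submultiplicative, so its value for $F$ is at most $C^k$.

By (F1), assume $d=1$ and $v-v'=D$. Put $\mu=P*N(0,D)$. If $D\ge R^2/a^2$, then $\mu$ has $N(0,R^2/a^2)$ as a convolution factor, and (4) gives $\int F\,d(\mu-P')\ge1$. But Lemma 7 with $s=v'$ bounds this integral by $C^k\varepsilon^{\eta/2}=o(1)$. Hence
$$D<\frac{R^2}{a^2}=\frac{1+o(1)}{1-\eta}\cdot\frac{R^2}4\,\ell(\varepsilon).$$
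Since $\eta$ is arbitrary, this is the required upper bound.

### 3.2 Upper bound for $W_2$

Take $\eta=1/2$. Write $\Sigma-\Sigma'=A-A'$ with $A,A'\succeq0$ and $AA'=0$. Set
$$\mu=P*N(0,A),\qquad\mu'=P'*N(0,A'),\qquad S=\Sigma-A=\Sigma'-A'.$$
For small $\varepsilon$ we have $S\succ0$, $p=\mu*N(0,S)$ and $p'=\mu'*N(0,S)$. Lemma 7 thus applies to every one-dimensional projection of $\mu,\mu'$.

By §3.1, $kD\lesssim1$, so the $2k$-th moments of these projections are at most $(R+\sqrt{2kD})^{2k}\le C^{2k}$. For $\Lambda=ck$ with $c$ small, Taylor's formula gives
$$|\hat\mu-\hat\mu'|(\xi)\le e^{|\xi|}\varepsilon^{1/4}+\frac{2(C|\xi|)^{2k}}{(2k)!}\le e^{-k}\qquad(|\xi|\le\Lambda).$$
So $g=\mu*K_\Lambda$ and $g'=\mu'*K_\Lambda$ satisfy $\|g-g'\|_\infty\lesssim k^de^{-k}$. Both have bounded fourth moments. Leaving their common mass in place and splitting the integral at $|x|=k$, we get
$$W_2(g,g')^2\le2\int|x|^2|g-g'|\lesssim k^{-2}.$$
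Convolution with $K_\Lambda$ moves a measure by $O(1/k)$ in $W_2$. Hence $W_2(\mu,\mu')\lesssim1/k$.

Now glue the natural couplings of $(P,\mu)$ and $(P',\mu')$ to an optimal coupling of $(\mu,\mu')$. The two Gaussian increments lie in orthogonal subspaces, so their difference has second moment $\operatorname{tr}A+\operatorname{tr}A'\le dD$. Therefore
$$W_2(P,P')\le\sqrt{dD}+C\ell(\varepsilon).$$
With §3.1, this gives the upper bounds for $\omega_2$ and for $\omega_1\le\omega_2$.

### 3.3 Lower bounds

We use a radial version of the Gauss quadrature construction of [9]. Now let $k$ be an even integer with $k\sim(1+\eta)L/\log L$, and put $\Delta=R^2/(4k+2d)$.

Let $U$ follow the $k/2$-point Gauss quadrature rule for the law of $|Z|^2/2$. It matches the first $k-1$ moments of that law. Its nodes are positive and are the eigenvalues of the Laguerre Jacobi matrix. This matrix has diagonal entries $2j+d/2$ and off-diagonal entries $\sqrt{j(j+d/2-1)}$, with $j<k/2$. Bounding row sums gives $U\le2k+d$.

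Let $\Theta$ be independent of $U$ and uniform on the unit sphere. The law $P'$ of $Y=\sqrt{2\Delta U}\,\Theta$ is supported in $B$. It has the same moments as $N(0,\Delta I)$ up to degree $2k-1$.

Take $P=\delta_0$, $s=\lambda_-$, $\Sigma=(s+\Delta)I$ and $\Sigma'=sI$. Let $\nu=N(0,\Delta I)-P'$, and let $\phi_s$ be the density of $N(0,sI)$. For $j\ge2k$,
$$\int|y|^j\,d|\nu|\le R^j+(\Delta(j+d))^{j/2}\le(Cj/k)^{j/2}.$$
By Cauchy–Schwarz and the moment matching,
$$V^2\le\int\frac{(\nu*\phi_s)^2}{\phi_s}=\iint e^{y\cdot y'/s}\,d\nu(y)\,d\nu(y')\le\sum_{j\ge2k}\frac{(Cj/k)^j}{s^jj!}\le(C'/k)^{2k}\le\varepsilon^2.$$
On the other hand, $D=\Delta$ and $W_2^2=\mathbb E|Y|^2=d\Delta$. By Hölder's inequality,
$$W_1=\mathbb E|Y|\ge(\mathbb E|Y|^2)^{3/2}(\mathbb E|Y|^4)^{-1/2}\gtrsim\sqrt\Delta.$$
Letting $\eta\downarrow0$ completes the proof. ∎

## 4. Proof of Theorem 3

Let $\gamma_s$ be the Cauchy density with Fourier transform $e^{-s|\xi|}$, so that $\gamma_s*\gamma_t=\gamma_{s+t}$.

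Put $b_0=\sqrt{\lambda_-/2}$. The Cauchy and Gaussian kernels extend holomorphically, with
$$|f_\Sigma(x+iy)|\le Cf_\Sigma(x)\qquad(|y|\le b_0).\tag{5}$$
For the Gaussian kernel this is immediate. For the Cauchy kernel, the real part of $1+(x+iy)^\top\Sigma^{-1}(x+iy)$ is at least $\frac12(1+x^\top\Sigma^{-1}x)$.

### 4.1 Upper bound for $D$

By (F1), assume $d=1$, $p=P*\gamma_{s+t}$ and $p'=P'*\gamma_s$, with $t\asymp D$. Put $\mu=P*\gamma_t$, so that $\|(\mu-P')*\gamma_s\|_1\le\varepsilon$.

Let $b=\sqrt{\lambda_+}+1$ and $S(x)=(2b)^{-1}\operatorname{sech}(\pi x/2b)$. Then $\hat S(\xi)=1/\cosh(b\xi)$. The function $e^{s|\xi|}/\cosh(b\xi)$ has bounded $H^1(\mathbb R)$ norm, so its inverse Fourier transform has bounded $L^1$ norm. Hence
$$\|(\mu-P')*S\|_1\lesssim\varepsilon.$$

Define
$$\varphi(z)=\exp\big(-e^{-\pi(z-x_0)/2b}\big),\qquad x_0=R+\frac{2b}\pi\log\log\frac1\varepsilon.$$
This entire function satisfies $|\varphi|\le1$ on the strip $|\operatorname{Im}z|\le b$. The Poisson formula for the strip gives $\varphi=S*\operatorname{Re}\varphi(\cdot+ib)$ on $\mathbb R$. Thus $|\int\varphi\,d(\mu-P')|\lesssim\varepsilon$.

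On $\mathbb R$, the function $\varphi$ is positive and increasing, with $\varphi(R)=\varepsilon$ and $\varphi(x_0)=1/e$. So $\int\varphi\,dP'\le\varepsilon$, and
$$\frac t{x_0}\lesssim\frac1e\int_{x_0+R}^\infty\gamma_t\le\int\varphi\,d\mu\lesssim\varepsilon.$$
This proves $D\lesssim\varepsilon\log\log(1/\varepsilon)$.

### 4.2 Lower bound for $D$

We work in dimension $d$, with $s=\sqrt{\lambda_-}$ and $t>0$ small.

*Step 1: propagation of smallness.* Let $\|\psi\|_\infty\le1$, $\varphi=\psi*\gamma_s$ and $\kappa=\sup_B|\varphi|\le1$. For each unit vector $e$, (5) shows that $z\mapsto\varphi(ze)$ is holomorphic on $|\operatorname{Im}z|<b_0$ and bounded there by a constant $A\ge1$.

Let $w$ be the harmonic measure of the slit $[-R,R]$ in this strip with the slit removed. The two-constants theorem gives $|\varphi(xe)|\le A\kappa^{w(x)}$ for $x>R$. We have $w(x)\to1$ as $x\downarrow R$. Harnack's inequality along a chain of discs then gives $w(x)\ge e^{-C_1x}$ for all $x>R$.

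Put $x_1=(2C_1)^{-1}\log\log(1/t)$, and let $R<|y|\le x_1$. If $\kappa\le\sqrt t$, then for small $t$,
$$|\varphi(y)|\le A\exp\Big(-\tfrac12\sqrt{\log(1/t)}\Big)\le1/x_1.$$
Otherwise $|\varphi(y)|\le1\le\kappa/\sqrt t$. In both cases $|\varphi(y)|\le\kappa/\sqrt t+1/x_1$.

*Step 2: duality.* Let $\rho=\gamma_t\mathbf 1_{B^c}$. Since $\int_{|y|>r}\gamma_t\lesssim t/r$, Step 1 and homogeneity give, for all $\psi\in L^\infty$,
$$\Big|\int\psi\,(\gamma_s*\rho)\Big|\le C_2\sqrt t\,\sup_B|\psi*\gamma_s|+C_2\frac t{x_1}\|\psi\|_\infty.$$
The right side is the support function of the convex set
$$\{\gamma_s*\nu+g:\ \nu\text{ a signed measure on }B,\ \|\nu\|\le C_2\sqrt t,\ \|g\|_1\le C_2t/x_1\}\subset L^1.$$
By Hahn–Banach, $\gamma_s*\rho$ lies in the closure of this set. So there is a signed measure $\nu=\nu_+-\nu_-$ on $B$ with
$$\|\nu\|\lesssim\sqrt t,\qquad\|\gamma_s*(\rho-\nu)\|_1\lesssim t/x_1.$$

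*Step 3: positivity.* The measures $Q=\delta_0+\nu_-$ and $Q'=\gamma_t\mathbf 1_B+\nu_+$ are nonnegative and supported in $B$. They satisfy
$$Q*\gamma_{s+t}-Q'*\gamma_s=\gamma_s*(\rho-\nu)+\nu_-*(\gamma_{s+t}-\gamma_s).$$
By (F2), this has $L^1$ norm $O(t/x_1+t^{3/2})=O(t/x_1)$. Since $Q(B)\ge1$, normalizing $Q$ and $Q'$ to probability measures at most doubles the bound.

We have obtained two pairs in $\mathcal G$ with $D\asymp t$ and $V\lesssim t/\log\log(1/t)$. Taking $t=c\,\varepsilon\log\log(1/\varepsilon)$ proves the lower bound.

### 4.3 The modulus $\omega_1$

Condition (A) holds with $q=1$ and $\Xi(D)=D$. Theorem 1(a) and §4.1 give the upper bound. For the lower bound we use the following lemma, which is needed again in §7.

**Lemma 8.** For the Gaussian and Cauchy kernels, every $(P,\Sigma)\in\mathcal G$ and $m\ge1$, there is a probability measure $\tilde P$ on $B$ with at most $Cm^d$ atoms and $\|(P-\tilde P)*f_\Sigma\|_1\lesssim2^{-m}$.

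*Proof.* By (F2), we may assume that $P$ is finitely supported. Cut $B$ into $O(1)$ cells of diameter at most $b_0/2$, and apply (F3) in each cell. For $\theta,\theta_0$ in one cell, expand $z\mapsto f_\Sigma(\cdot-\theta_0-z(\theta-\theta_0))$ in a Taylor series. The $j$-th coefficient is a polynomial of degree $j$ in $\theta$. By (5) and Cauchy's formula on $|z|=2$, it has $L^1$ norm $O(2^{-j})$. Set $z=1$ and integrate against $P-\tilde P$ over the cell. The terms with $j<m$ cancel. ∎

Take $P$ uniform on $B$. By a volume argument, any measure with $N$ atoms is at $W_1$ distance $\gtrsim N^{-1/d}$ from $P$. Lemma 8 with $m\asymp\log(1/\varepsilon)$ gives $\omega_1(\varepsilon)\gtrsim1/\log(1/\varepsilon)$. This completes the proof of Theorem 3. ∎

## 5. Generalized Laplace kernels

### 5.1 The inequality of Theorem 4

*The scale.* By (F1), assume $d=1$ and $v-v'=D$. The univariate kernel is a variance-gamma law with Lévy density $\frac\beta{2|x|}e^{-|x|\sqrt{2/v}}$. Hence $f_v=f_{v'}*\rho$, where $\rho$ is compound Poisson with Lévy density
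$$\Lambda_\rho(x)=\frac\beta2\int_{\sqrt{2/v}}^{\sqrt{2/v'}}e^{-u|x|}\,du.$$
This density has bounded integral and is $\gtrsim D$ on $[-2R-2,2R+2]$. The one-jump term gives $\rho(dx)\gtrsim\Lambda_\rho(x)\,dx$.

Fix a nonzero smooth $\varphi\ge0$ supported in $[R+1,R+2]$. It vanishes on the support of $P'$, and $(P*\rho-P')*f_{v'}=p-p'$. Therefore
$$D\lesssim\int\varphi\,d(P*\rho-P')\lesssim V\int\frac{|\hat\varphi|}{\Phi_{v'}}\lesssim V.$$

*The mixing measure.* Return to dimension $d$. By (F2) and the bound on $D$, we have $\|(P-P')*f_\Sigma\|_1\lesssim V$.

Take $\zeta$ as in (3) and an even $\chi\in C_c^\infty$ equal to one near $0$. For an integer $J\ge0$, define $\psi$ by $\hat\psi=\chi(2^{-J}\cdot)\hat\zeta/\Phi_\Sigma$. Then $\|\zeta-\psi*f_\Sigma\|_\infty\lesssim2^{-J}$. With $\chi_j=\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot)$,
$$\hat\psi=\frac\chi{\Phi_\Sigma}\hat\zeta+\sum_{j=1}^J\sum_{l=1}^dm_{jl}\,\xi_l\hat\zeta,\qquad m_{jl}(\xi)=\frac{\xi_l\chi_j(\xi)}{|\xi|^2\Phi_\Sigma(\xi)}.$$
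The functions $2^{-j(\beta-1)}m_{jl}(2^j\cdot)$ are supported in a fixed annulus, and their derivatives of each order are uniformly bounded. So the inverse transform of $m_{jl}$ has $L^1$ norm $O(2^{j(\beta-1)})$. By (3) and $\beta>1$, it follows that $\|\psi\|_\infty\lesssim2^{J(\beta-1)}$.

Thus $W_1\lesssim2^{-J}+2^{J(\beta-1)}V$. Optimizing over $J$ gives $W_1^\beta\lesssim V$.

### 5.2 Approximation by finite mixtures

In the rest of §5 we take $\Sigma=I$, after a linear change of variables that only alters $R$. Put $m=\lfloor\beta\rfloor+1$. Let $\phi_t$ be the density of $N(0,tI)$, and define
$$f=f_I=\mathbb E\phi_T,\qquad f^\tau=\mathbb E[\phi_T\mathbf 1_{T>\tau}]\quad(0\le\tau\le1).$$
Uniformly in $\tau$,
$$f^\tau(y)\gtrsim e^{-3|y|/2}\ \text{ for all }y,\qquad|\nabla^jf^\tau(y)|\lesssim e^{-|y|}\ \text{ for }|y|\ge1,\ 0\le j\le m.\tag{6}$$
For the first bound, restrict to $T-|y|/\sqrt2\in[1,2]$, where $T+|y|^2/2T\le2+\sqrt2|y|$. For the second, use $|\nabla^j\phi_t(y)|\lesssim t^{-(d+j)/2}e^{-0.45|y|^2/t}$ and
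$$t+0.45|y|^2/t\ge|y|+t/4+0.075/t\qquad(|y|\ge1).$$

**Lemma 9.** Let $\nu$ be a signed measure on $B$ with total variation at most $w$ and support of diameter at most $r$. Suppose $\nu$ annihilates all polynomials of degree $<m$. Then $\|\nu*f\|_1\lesssim wr^\beta$. Moreover, for every probability measure $P$ on $B$,
$$\int\frac{(\nu*f^\tau)^2}{P*f^\tau}\lesssim\int|\hat\nu(\xi)|^2|\xi|^{-2\beta}e^{-\tau|\xi|^2/2}\,d\xi+w^2r^{2m}.$$

*Proof.* Taylor's formula gives $\|\nu*\phi_t\|_1\lesssim w\min\{1,(r/\sqrt t)^m\}$. Integrating against $t^{\beta/2-1}dt$ proves the first claim, since $m>\beta$.

On $|x|\le R+1$ the denominator is bounded below, by (6). There we use Plancherel's theorem and
$$0\le\widehat{f^\tau}(\xi)\le e^{-\tau|\xi|^2/4}(1+|\xi|^2/4)^{-\beta/2}.$$
On $|x|>R+1$, Taylor's formula and (6) give $|\nu*f^\tau(x)|\lesssim wr^me^{-|x|}$. The integrand is then $O(w^2r^{2m}e^{-|x|/2})$. ∎

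The next proposition is the source of the improved posterior rate. It combines moment matching [12] with stratified random sampling, in the spirit of [13]. Because the local errors are independent and centred, their squares add.

**Proposition 10.** For every $(P,\Sigma)\in\mathcal G$ and $N\ge2$, there is a probability measure $\tilde P$ on $B$ with at most $CN$ atoms such that $\tilde p=\tilde P*f_\Sigma$ satisfies $\|p-\tilde p\|_1\lesssim N^{-\beta/d}$ and
$$h^2(p,\tilde p)\lesssim\begin{cases}N^{-2\beta/d}&d<2\beta,\\N^{-1}\log N&d=2\beta,\\N^{-\beta/(d-\beta)}&d>2\beta.\end{cases}$$

*Proof.* By (F2), assume that $P$ is finitely supported. The atoms of $\tilde P$ will be among those of $P$, so the reduction to $\Sigma=I$ is harmless.

Put $r=N^{-1/d}$ and cut $B$ by a grid of side $r$. Split the restriction of $P$ to a cell of mass $w$ into $\lceil Nw\rceil$ equal measures. This writes $P=\sum_jQ_j$ with $O(N)$ pieces, each of mass $w_j\le1/N$ and diameter $O(r)$. In particular $\sum w_j^2\le1/N$.

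Apply (F3) independently to the pieces. Put $\tilde P=\sum\tilde Q_j$ and $\nu_j=\tilde Q_j-Q_j$. By Lemma 9, every realization satisfies $\|p-\tilde p\|_1\lesssim r^\beta$.

The function $(a,b)\mapsto(\sqrt a-\sqrt b)^2$ is subadditive, so
$$h^2(p,\tilde p)\le2\Pr(T\le\tau)+\int\frac{\big(\sum_j\nu_j*f^\tau\big)^2}{P*f^\tau}.$$
The cross terms have expectation zero. Moment matching gives $|\hat\nu_j(\xi)|\lesssim w_j\min\{1,(r|\xi|)^m\}$. Applying Lemma 9 and splitting the frequency integral at $|\xi|=1/r$, we obtain
$$\mathbb E\,h^2(p,\tilde p)\lesssim\tau^{\beta/2}+r^{2\beta}+\frac1N\int_{|\xi|>1/r}|\xi|^{-2\beta}e^{-\tau|\xi|^2/2}\,d\xi.$$
If $d<2\beta$, take $\tau=0$. The last integral is then $O(r^{2\beta-d})$.

If $d\ge2\beta$, take $\tau=N^{-2/(d-\beta)}$. The integral is $O(\log N)$ for $d=2\beta$ and $O(\tau^{\beta-d/2})$ for $d>2\beta$.

In each case the expectation obeys the stated bound, so some realization does. ∎

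### 5.3 Lower bounds

Fix a nonzero $\psi\in C_c^\infty((0,1)^d)$ with $|\psi|\le1$ that annihilates polynomials of degree $<m$. For small $r$, choose $J\asymp r^{-d}$ disjoint cubes $x_j+(0,r)^d$ in $B$, and put $\psi_j=\psi((\cdot-x_j)/r)$. For $\sigma\in\{\pm1\}^J$, let $P_\sigma$ have density $|B|^{-1}(1+\sum_j\sigma_j\psi_j)$ on $B$.

The function $r\sum_j(\sigma_j-\sigma_j')\psi_j$ has a bounded Lipschitz constant. Testing against it gives
$$W_1(P_\sigma,P_{\sigma'})\gtrsim r^{d+1}\,\#\{j:\sigma_j\ne\sigma_j'\}.\tag{7}$$
For $\sigma'=-\sigma$, we get $W_1\gtrsim r$, while $V\lesssim r^\beta$ by Lemma 9. So $\omega_1(\varepsilon)\gtrsim\varepsilon^{1/\beta}$. Taking $P=P'$ in (F2) gives $\omega_D(\varepsilon)\gtrsim\varepsilon$. This completes the proof of Theorem 4. ∎

For later use, if $\sigma$ and $\sigma'$ differ in one coordinate, Lemma 9 with $\tau=0$ gives
$$\chi^2(P_\sigma*f\,\|\,P_{\sigma'}*f)\lesssim r^{2d}\int|\hat\psi(r\xi)|^2|\xi|^{-2\beta}d\xi+r^{2d+2m}\lesssim r^{d+2\beta}.\tag{8}$$

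## 6. Proof of Theorem 1(c)

*The kernel.* Let $\beta>d$, and let $g$ be the generalized Laplace density of order $\beta$ with $\Sigma=I$. Fix a nonzero real radial $\chi\in C_c^\infty(B/2)$. With $\Lambda_j=2^j$, signs $\sigma_j$ to be chosen, and a small $a>0$, define
$$u_j(x)=\Lambda_j^{d/2}\chi(x)\cos(\Lambda_j|x|^2),\qquad u=a\sum_{j\ge1}\sigma_jj^{-2}u_j.$$
The Fourier transform of $e^{\pm i\Lambda|x|^2}$ has constant modulus $(\pi/\Lambda)^{d/2}$. Hence $\hat u_j$ and each of its derivatives are bounded uniformly in $j$. So $u$ is a radial distribution supported in $B/2$, and $\hat u$ and its derivatives up to order $d+1$ are $O(a)$.

Let $\rho=(\delta_0+\gamma_1)/2$, with $\gamma_1$ the standard Cauchy density. Define $f$ by
$$\hat f=\frac{\hat g\,\hat\rho}{1+\hat u}.$$
Then $f=(g-g_1)*\rho$, where $\hat g_1=\hat g\hat u/(1+\hat u)$. Since $\beta>d$, the derivatives of $\hat g_1$ up to order $d+1$ have $L^1$ norm $O(a)$. Thus $|g_1|\lesssim a\gamma_1$ and $|g_1*\rho|\lesssim a\gamma_1$, while $g*\rho\gtrsim\gamma_1$. For small $a$ we conclude that $f>0$, whatever the signs.

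Normalize $f$, and let $f_\Sigma$ be the law of $\Sigma^{1/2}X$ for $X\sim f$.

*The hypotheses.* We have $\hat f\asymp(1+|\xi|)^{-\beta}$, and $\log\hat f$ is a Lipschitz function of $|\xi|$. So the kernel is ordinary-smooth of order $\beta$, and (A) holds with $q=1$ and $\Xi(D)=D$.

The scale is also identifiable. Equality of two projected mixtures with $v>v'$ would give
$$\Pr\big(X_1>(t+R)/\sqrt v\big)\le\Pr\big(X_1>(t-R)/\sqrt{v'}\big)\quad\text{for all }t,$$
which fails for large $t$ because $f>0$. By compactness of $\mathcal G$ and $L^1$ continuity, $\inf\{V:D\ge t\}>0$ for each $t>0$. Hence $\Psi(D)\le V$ for some strictly increasing $\Psi$.

*The mixing measures.* After rescaling, take $\Sigma=\Sigma'=I$. Fix a nonzero real radial $\kappa\in C_c^\infty(B/2)$ that annihilates polynomials of degree $\le\beta$. Put
$$\kappa_j=\Lambda_j^d\kappa(\Lambda_j\cdot),\qquad\mu_j=(\delta_0+u)*\kappa_j.$$
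The function $\mu_j$ is supported in $B$ and has integral zero. By Plancherel's theorem and Lemma 9,
$$\|\mu_j\|_1\lesssim\|\mu_j\|_2\lesssim\Lambda_j^{d/2},\qquad\|\mu_j*f\|_1\lesssim\|\kappa_j*g\|_1\lesssim\Lambda_j^{-\beta}.$$
So $c\Lambda_j^{-d/2}\mu_j=P_j-P_j'$ for some probability measures $P_j,P_j'$ on $B$. This pair has $V\lesssim\Lambda_j^{-\beta-d/2}$.

Let $\|\cdot\|_*$ be the norm dual to the Lipschitz seminorm. A change of variables gives, uniformly in $x$,
$$u_j*\kappa_j(x)=\Lambda_j^{d/2}\big[\chi(x)\hat\kappa(2x)\cos(\Lambda_j|x|^2)+O(1/\Lambda_j)\big].$$
The function $\chi(x)\hat\kappa(2x)$ is not identically zero, because $\hat\kappa$ is analytic. Testing against $\Lambda_j^{-1}\chi(x)\hat\kappa(2x)\cos(\Lambda_j|x|^2)$ gives $\|u_j*\kappa_j\|_*\gtrsim\Lambda_j^{d/2-1}$ for large $j$.

Now choose the signs independently and uniformly. Given the other signs, the triangle inequality shows that at least one value of $\sigma_j$ gives
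$$\|\mu_j\|_*\ge aj^{-2}\|u_j*\kappa_j\|_*.$$
Each of these events has probability at least $1/2$, so for some sign sequence infinitely many occur. Along those $j$,
$$W_1(P_j,P_j')\gtrsim j^{-2}2^{-j},\qquad V\lesssim2^{-j(\beta+d/2)}.$$
This rules out $W_1\lesssim V^s$ for every $s>1/(\beta+d/2)$. ∎

## 7. Statistical rates

### 7.1 Proof of Theorem 5

We use two published results.

1. [14, Theorem 2.1] Let $\varepsilon_n\to0$ and $n\varepsilon_n^2\to\infty$. Suppose that the Hellinger $\varepsilon_n$-entropy of the model is $O(n\varepsilon_n^2)$. Suppose also that the set where $\int p_0\log(p_0/p)$ and $\int p_0\log^2(p_0/p)$ are at most $C\varepsilon_n^2$ has prior mass at least $e^{-Cn\varepsilon_n^2}$. Then the posterior contracts at Hellinger rate $\varepsilon_n$. The error bounds in its proof depend only on these constants and on $n\varepsilon_n^2$. The conclusion is therefore uniform in $p_0$ when the hypotheses are.
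2. [15, Theorem 5] Suppose $\int p_0(p_0/p)^s\le C$ for a fixed $s\in(0,1]$, and $h(p_0,p)\le t$ with $t$ small. Then the two integrals above are $O(t^2\log^2(1/t))$.

*Approximation.* Take $N=\lceil Cn\varepsilon_n^2/\log n\rceil$ with $C$ large. By Lemma 8 or Proposition 10, every density in the model lies within Hellinger distance $O(\varepsilon_n/\log n)$ of a mixture with at most $N$ atoms and the same $\Sigma$.

*Entropy.* Put $t=n^{-2}$. Discretizing the atoms, weights and $\Sigma$, and using (F2), gives an $L^1$ $t$-net of the $N$-atom mixtures of size $e^{CN\log n}$. So the Hellinger $\varepsilon_n$-entropy of the model is $O(n\varepsilon_n^2)$.

*Prior mass.* Let $\tilde P$ be the $N$-atom approximation of $P_0$. Partition $B$ into the Voronoi cells of a maximal $t$-separated subset. Each cell has diameter at most $2t$ and volume $\gtrsim t^d$. Let $U_1,\dots,U_{N'}$ be the cells charged by $\tilde P$, and let $U_0$ be the union of the others. Put $w_j=\tilde P(U_j)$.

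Under the prior, $P(U_j)=G_j/\sum_iG_i$ for independent gamma variables $G_j$ with shapes in $[ct^d,C]$. From the gamma density,
$$\Pr(w_j\le G_j\le w_j+t^2)\ge t^{C}.$$
If all these events occur, then $\sum_j|P(U_j)-w_j|\le2(N+1)t^2\le2t$, so $W_1(P,\tilde P)\lesssim t$. Also $\Pi(\|\Sigma-\Sigma_0\|_{\rm op}\le t)\ge t^C$. By (F2) and $h^2\le V$,
$$\Pi\big(h(p,p_0)\le C\varepsilon_n/\log n\big)\ge e^{-CN\log n}\ge e^{-C'n\varepsilon_n^2}.$$

*Likelihood ratios.* The function $(a,b)\mapsto a^{1+s}b^{-s}$ is jointly convex, so
$$\int p_0(p_0/p)^s\le\sup_{\theta,\theta'\in B}\int f_{\Sigma_0}(x-\theta)^{1+s}f_\Sigma(x-\theta')^{-s}\,dx.$$
For a small fixed $s$ this is bounded uniformly over $\mathcal G$. For the Gaussian and Cauchy kernels this follows from the explicit densities. For the generalized Laplace kernels, use (6) together with
$$\|f\|_{1+s}\lesssim\mathbb ET^{-ds/(2+2s)}<\infty.$$

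The two cited results now give contraction at Hellinger rate $\varepsilon_n$, and hence $V\lesssim\varepsilon_n$. The table follows from Theorems 2–4. In the Gaussian case we use $\ell(C\varepsilon_n)\sim2\log\log n/\log n$. ∎

### 7.2 Proof of Theorem 6

If $V\le1/n$, the two laws of the sample are at total variation distance at most $1/2$. Le Cam's two-point bound [17, Chapter 2] shows that the minimax risk is $\gtrsim\omega_1(1/n)$. Theorems 2 and 3 give the first two lower bounds.

For the third, take $r=cn^{-1/(2\beta+d)}$ in §5.3. By (8), neighbouring sign vectors give sample laws at total variation distance at most $1/2$. Assouad's lemma [17, Chapter 2] and (7) give risk $\gtrsim Jr^{d+1}\asymp r$.

For the upper bound, Proposition 10 and (F2) give an $L^1$ net of the model of radius $O(N^{-\beta/d})$ and log-cardinality $O(N\log N)$. Yatracos's minimum distance estimator [16] selects an element of such a net with
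$$\mathbb EV\lesssim N^{-\beta/d}+\sqrt{N\log N/n}.$$
Choose $N\asymp(n/\log n)^{d/(2\beta+d)}$, and apply Theorem 4 and Jensen's inequality. ∎
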